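\documentclass[onecolumn,amssymb,amsmath,eqsecnum,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zf}{Z_{\mathrm{free}}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{Simplicial group field theory from Gibbs states of tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Group field theories have been proposed as effective descriptions of Gibbs states of quantum tetrahedra, on the basis of a coherent state expansion with an uncontrolled remainder. We prove such a correspondence for arbitrary gluing graphs without loops, including those that change the number of tetrahedra. The state contains a kinetic term $(1-\Delta)^s$ and a constraint on number fluctuations. Above an explicit threshold in $s$, its relative partition function and all its correlation functions converge at high temperature to those of a group field theory with no ultraviolet cutoff. For simplicial gluings the threshold is sharp, and we compute the critical coupling on it. For the 4-simplex vertex the limit exists exactly when $s>27/10$, or when $s=27/10$ and $|\lambda|<\frac15(567\sqrt3/64\pi^2)^{3/2}$.
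\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Several approaches to quantum gravity describe space as a collection of quantum tetrahedra glued along their faces. Group field theory makes these the quanta of a field. Its basic four-dimensional example, due to Ooguri \cite{Ooguri}, has a quintic vertex which glues five tetrahedra into the boundary of a 4-simplex. Oriti suggested that the functional integral of such a theory should descend from a quantum statistical partition function \cite{Oriti}.

Chirco, Kotecha and Oriti \cite{CKO} developed this suggestion using Jaynes' principle \cite{Jaynes}. They consider Gibbs states of gluing operators and evaluate the trace in coherent states, which gives $Z=Z_0+Z_{\mathcal O(\hbar)}$. The first term is formally a group field theory. The second is not estimated, and the passage to an effective action remains an assumed approximation in later accounts \cite{later}. Their 4-simplex example meets a further obstacle: the operator is unbounded below, so neither the Gibbs state nor the integral $Z_0$ exists.

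Rigorous results are available in two neighbouring areas. Constructive field theory has treated a stabilised three-dimensional simplicial model with a spin cutoff \cite{FL,MNRS}. It has also removed the cutoff for quartic melonic models on $U(1)$, with closure \cite{Lahoche} and without it \cite{tensor}. Separately, classical field measures have been derived from Bose gases \cite{LNR15,LNR21,FKSS}. This programme now covers $\Phi^4_3$ and $\mathcal P(\Phi)_2$ \cite{NZZ,Liang}, as well as attractive interactions \cite{focusing}. Those interactions conserve particle number and are built from particle densities. To our knowledge, the measure of a simplicial group field theory has been neither constructed without cutoff nor derived from a quantum state.

In this paper we do both. We allow any finite combination of gluing graphs without loops, with couplings of either sign and any assignment of creation and annihilation operators to the nodes. We show that the normalised coherent state weight of \cite{CKO} approaches the exponential of an explicit action in total variation, and that all correlation functions converge. For simplicial gluings we also locate the point at which the correspondence breaks down.

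Several ingredients come from earlier work. Stabilising an attractive interaction through the $L^2$ norm goes back to \cite{LRS}, and its Wick-ordered form to \cite{BS,Bourgain}. Polynomial versions of this stabilisation, and transitions in the coupling at a critical exponent, appear in \cite{OOT}; see also \cite{GW}. Our entropy upper bound is that of \cite{LNR15}, and our trial states follow the upper-symbol approach of \cite{Liang}. The main new estimate is a bound on high moments of an arbitrary gluing graph. We combine it with the suppression of large spins which closure forces on simplicial graphs.

Section \ref{gibbs} defines the Gibbs state and states the results. Section \ref{classical} treats the classical field and proves its stability. Section \ref{quantum} returns to the quantum system, derives the field theory from it, and then analyses the unstable phase.

\section{Generalised Gibbs state for gluing constraints}\label{gibbs}

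\subsection{Tetrahedra and gluing graphs}

A quantum tetrahedron has Hilbert space $\mcH=L^2(SU(2)^4/SU(2))$, with normalised Haar measure. Its elements satisfy the closure condition $\psi(g_1k,\dots,g_4k)=\psi(g_1,\dots,g_4)$. Let $-\Delta=\sum_Ij_I(j_I+1)$ be the sum of the squared face areas, and set
\be h=(1-\Delta)^s,\qquad s>0. \ee
We fix an orthonormal eigenbasis $e_k$ with definite spins and eigenvalues $1=h_1\le h_2\le\dots$. We write $\psi=\sum_k\psi_ke_k$, and $\psi_{\le k}$ for the projection on the first $k$ modes.

The growth of $h_k$ follows from the heat trace. Since $1-\Delta=\frac14\sum_I(2j_I+1)^2$, projecting on closure gives
\be
\Tr\,e^{-t(1-\Delta)}=\frac2\pi\int_0^\pi k_t(\theta)^4\sin^2\theta\,d\theta,\qquad
k_t(\theta)=\sum_{d\ge1}d\,e^{-td^2/4}\,\frac{\sin d\theta}{\sin\theta}.
\ee
By Poisson summation, $k_t=2\sqrt\pi\,t^{-3/2}(\theta/\sin\theta)e^{-\theta^2/t}$ for $\theta\le\pi/2$ and $k_t=0$ elsewhere, up to errors exponentially small in $1/t$. Hence
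\be\label{heat}
\Tr\,e^{-t(1-\Delta)}=\pi^{3/2}t^{-9/2}\Big(1+\frac t8+O(t^2)\Big).
\ee
Karamata's theorem then gives
\be\label{weyl}
h_k\sim(k/\omega)^{2s/9},\qquad \omega=\frac{\pi^{3/2}}{\Gamma(11/2)}=\frac{32\pi}{945}.
\ee

A \emph{gluing graph} $\gamma$ is a finite 4-valent graph in which no link joins a node to itself, with the half-links at each node numbered from 1 to 4. Let $|\gamma|$ be its number of nodes. We call $\gamma$ \emph{simplicial} if two nodes share at most one link, as in the dual of a simplicial complex. The graph defines a multilinear form
\be
P_\gamma(\phi_1,\dots,\phi_{|\gamma|})=\int\prod_\ell dg_\ell\,\prod_v\phi_v(g_{(v1)},\dots,g_{(v4)}).
\ee
The two halves of a link $\ell$ carry $g_\ell$ and $g_\ell^{\pm1}$, and either convention is allowed. Placing $\psi$ or $\bar\psi$ on each node gives a polynomial $P_\gamma(\psi)$. A model is a real-valued finite sum $P=\sum_\gamma\lambda_\gamma P_\gamma$.

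Throughout, $p>4$ is a real number such that \emph{all graphs in $P$ have at most $p$ nodes, and those with exactly $p$ nodes are simplicial}. Every model admits such a $p$, since $p$ need not be an integer. Let $P_p$ be the part of $P$ of degree $p$, possibly zero, and put
\be \Pi=\sup_{\|\psi\|\le1}P_p(\psi)\ \ge0. \ee

For a covariance $C=\mathrm{diag}(c_k)$ of finite rank, let $\mu_C$ be the centred complex Gaussian measure with $\E|\psi_k|^2=c_k$. Fix $\kappa>0$ and an integer $l$ with $p/4<l\le p/2$, and define
\be
\wick{P}_C=e^{-\sum_kc_k\partial_{\psi_k}\partial_{\bar\psi_k}}P,\qquad
M_C=\|\psi\|^2-\Tr\,C,\qquad
F_C=\wick{P}_C-\kappa M_C^{2l}.
\ee
Let $\mu_0$ be the Gaussian measure with covariance $h^{-1}$. For $s>9/4$, the functions $F_C$ built from the first $n$ modes of $h^{-1}$ converge in every $L^t(\mu_0)$, $t<\infty$, by Lemma \ref{approx} below. Calling the limit $F$, we set
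\be\label{gft}
z=\int e^F d\mu_0\in(0,\infty],\qquad d\mu=z^{-1}e^Fd\mu_0\quad\text{if }z<\infty .
\ee
This is the group field theory with formal action $\langle\psi,h\psi\rangle-\wick{P}+\kappa(\wick{\|\psi\|^2})^{2l}$.

\subsection{Equilibrium state}

Consider the bosonic Fock space over the first $n$ modes, with ladder operators $\hat\varphi_k,\hat\varphi_k^*$ and number operator $\hat N$. The regulator $n$ will be removed. For $0<\beta\le1$, the free state is $\rho_0=e^{-H_0}/\Zf$, with $H_0=\beta\sum_kh_k\hat\varphi_k^*\hat\varphi_k$. Its mean number of tetrahedra is $N_0$.

We label normalised coherent states by $\sqrt\beta\,\hat\varphi_k\ket\psi=\psi_k\ket\psi$. They associate an operator to a function $f$, and a probability measure to a state $\rho$:
\be
\Op(f)=\int f(\psi)\ket\psi\!\bra\psi\frac{d\psi}{(\pi\beta)^n},\qquad
dw_\rho=\bra\psi\rho\ket\psi\frac{d\psi}{(\pi\beta)^n}.
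\ee
For the free state the standard formulas read
\be\label{free}
w_{\rho_0}=\mu_{C_\beta},\qquad
\rho_0=\int\ket\psi\!\bra\psi\,d\mu_{C_\beta-\beta},\qquad
C_\beta=\frac{\beta}{1-e^{-\beta h}}\ \text{ on the first $n$ modes}.
\ee
On these modes $h^{-1}\le C_\beta\le h^{-1}+\beta$.

The gluing operator is $\hat P=\Op(\wick{P}_{C_\beta})$. Equivalently, it is the normal-ordered operator $P(\sqrt\beta\hat\varphi^*,\sqrt\beta\hat\varphi)$ with its self-contractions in $\rho_0$ subtracted. With $\hat M=\beta(\hat N-N_0)$, our state is
\be\label{state}
\rho=\frac{e^{-H}}Z,\qquad H=H_0-\hat P+\kappa\hat M^{2l}.
\ee
It maximises entropy at fixed averages of the three terms in $H$. The operator $\hat P$ is bounded relative to $(\hat N+1)^{p/2}$, and $2l>p/2$. So $H$ is self-adjoint on the domain of $\hat N^{2l}$, the finite-particle vectors are a core, and $Z<\infty$.

\subsection{Field theory limit}

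The relevant constants are
\be\label{constants}
q=\frac p{p-2}\in(1,2),\qquad s_p=\frac9{2q},\qquad
b=\frac{\pi\omega}{|\sin\pi q|},\qquad \Pi_c=\frac2p\,(qb)^{-(p-2)/2}.
\ee
They satisfy $1/q+2/p=1$ and
\be\label{legendre}
\sup_{u>0}\,(um-bu^q)=\Pi_c\,m^{p/2}\qquad(m>0).
\ee
All limits below are taken along any sequence with
\be\label{limit}
\beta\to0,\qquad n\to\infty,\qquad \beta^qn\to0 .
\ee

\begin{theorem}\label{main}
(i) Suppose that $s>s_p$, or that $s=s_p$ and $\Pi<\Pi_c$. Then $z<\infty$, and
\be
\frac Z\Zf\to z,\qquad
\Tr\big[\rho\;\mathcal O(\sqrt\beta\hat\varphi^*,\sqrt\beta\hat\varphi)\big]\to\int\mathcal O(\bar\psi,\psi)\,d\mu
\ee
for every polynomial $\mathcal O$ in finitely many modes, in any operator ordering. Moreover $\|w_\rho-\nu_\beta\|_{\mathrm{TV}}\to0$, where $\nu_\beta$ is the probability measure
\be\label{eff}
d\nu_\beta\propto\exp\big[-\langle\psi,C_\beta^{-1}\psi\rangle+F_{C_\beta}(\psi)\big]\,d\psi .
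\ee

(ii) If $s<s_p$ and $\Pi>0$, then $\ln(Z/\Zf)\sim\Pi\,(\beta N_0)^{p/2}\to\infty$. If $s=s_p$ and $\Pi>\Pi_c$, then $\ln(Z/\Zf)$ eventually lies between two positive multiples of $n$. In both cases $z=\infty$ whenever $z$ is defined, that is for $s>9/4$.
\end{theorem}

The 4-simplex model has $P=\lambda(P_{0,5}+\overline{P}_{0,5})$, where $P_{0,5}$ is the complete graph on five nodes, each carrying $\psi$. It has no self-contractions, so $\hat P=\lambda\beta^{5/2}(\hat P_{0,5}+\hat P_{5,0})$ is a multiple of the operator in \cite{CKO}. For this model we can also decide the critical point.

\begin{theorem}\label{simplex}
Consider the 4-simplex model with real $\lambda\ne0$, $p=5$ and $l=2$. The conclusions of Theorem \ref{main}(i) hold if $s>27/10$, or if $s=27/10$ and
\be
|\lambda|<\lambda_c=\frac15\left(\frac{567\sqrt3}{64\pi^2}\right)^{3/2}.
\ee
In every other case $Z/\Zf\to\infty$.
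\end{theorem}

\subsection{Remarks}

Some stabilising term is necessary. If $\kappa=0$ and $P_p(\phi)>0$ for a vector $\phi$ in the first $n$ modes, then $\bra{R\phi}H\ket{R\phi}\to-\infty$ as $R\to\infty$. A chemical potential does not prevent this. It is in any case already allowed in $P$, because $\|\psi\|^2$ is a gluing graph with two nodes.

About $\beta^{-9/2s}$ modes are thermally occupied. For $s>s_p$, condition \eqref{limit} therefore lets the regulator lie far beyond all of them. For $s\le s_p$ it keeps the regulator below the thermal scale. The limiting measure contains no regulator.

The thresholds do not depend on $\kappa$ or $l$, but they do refer to stabilisation through the total number of tetrahedra. Our class of models excludes tetrahedra glued to themselves. It also excludes kernels in which a link variable enters more than two fields, such as the density--density form of the dipole in \cite{CKO}.

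\section{Classical field of tetrahedra}\label{classical}

In this section covariances are diagonal, of finite rank, and have entries in $[0,2]$. We write $\|C\|$ and $\|C\|_2$ for the operator and Hilbert--Schmidt norms. Constants $K$ may change from line to line and never depend on $C$.

\subsection{Bounds from closure}

Part (a) of the following lemma is the generalised Cauchy--Schwarz inequality \cite{Finner}. The other two parts use closure.

\begin{lemma}\label{network}
(a) Place an $L^2$ function $\phi_v$ on each node of a graph without loops, of any valence and possibly with open half-links. After integration over the links, the $L^2$ norm in the open variables is at most $\prod_v\|\phi_v\|$.

(b) There is a sequence $\epsilon_k\to0$ with the following property. If $\gamma$ is simplicial, all $\phi_v$ lie in $\mcH$, and one $\phi_v$ or its conjugate is orthogonal to $e_1,\dots,e_k$, then $|P_\gamma(\phi_1,\dots,\phi_{|\gamma|})|\le\epsilon_k\prod_v\|\phi_v\|$.

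(c) Gluing a smooth $x\in\mcH\otimes\mcH$ along one link gives a function of norm at most $\|x\|$ in $L^2(SU(2)^6)$.
\end{lemma}

\begin{proof}
(a) Merge two nodes by integrating over all links between them. By Cauchy--Schwarz the norm of the result is at most the product of the two norms. No loop is created, so we can iterate.

(b) Suppose first that face $I$ of $\phi\in\mcH$ carries only spins with $2j+1>J$. Regard $\phi$ as the kernel of an operator $T$ from the other three faces to face $I$. By closure, $TT^*$ commutes with right translations. Each of its nonzero eigenvalues therefore has multiplicity greater than $J$. Since $\Tr\,TT^*=\|\phi\|^2$, we get $\|T\|\le J^{-1/2}\|\phi\|$.

Now merge this node with its neighbour across face $I$. The two share only that link, so this step costs $\|T\|$ in place of $\|\phi\|$. Part (a) bounds the remaining graph.

Only finitely many modes have $2j+1\le J$ on all four faces. For large $k$, a vector orthogonal to $e_1,\dots,e_k$ thus splits into four orthogonal pieces of the above kind, according to the first face with $2j+1>J$. Conjugation preserves spins. So $\epsilon_k\le2J^{-1/2}$ for large $k$, and $J$ is arbitrary.

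(c) By closure at both nodes, the $L^2(SU(2)^6)$ norm of $x(g,\cdot\,;g',\cdot)$ is independent of $g$ and $g'$. It therefore equals $\|x\|$. Set $g'=g^{\pm1}$ and integrate over $g$.
\end{proof}

It follows that at large field the interaction depends essentially on finitely many modes.

\begin{lemma}\label{compact}
For every $\eta>0$ and every sufficiently large $k_0$, there is $K_{\eta,k_0}$ such that
\be
\big|\wick{P}_C(\psi)-P_p(\psi_{\le k_0})\big|\le\eta\,(\|\psi\|^2+\Tr\,C)^{p/2}+K_{\eta,k_0}
\ee
for all $\psi$ and $C$.
\end{lemma}

\begin{proof}
Put $R=\|\psi\|^2+\Tr\,C$. Wick ordering replaces pairs $\psi\otimes\bar\psi$ by $-\sum_kc_k\,e_k\otimes\bar e_k$. Split each field and each such sum at $k_0$.

For a graph with $p$ nodes, the terms containing a mode above $k_0$ total at most $K\epsilon_{k_0}R^{p/2}$, by Lemma \ref{network}(b). The other terms containing a contraction total at most $Kk_0R^{p/2-1}$. What remains is $P_p(\psi_{\le k_0})$. A graph with fewer nodes contributes at most $KR^{|\gamma|/2}$. Choose $k_0$ large and apply Young's inequality to the lower powers.
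\end{proof}

\subsection{Statistical fluctuations in gluing}

A Gaussian field with covariance $C$ can be written as $\sum_i\xi_if_i$, with independent real standard Gaussians $\xi_i$ and $\sum_i\ket{f_i}\!\bra{f_i}=C$. Place this field or its conjugate on $d$ nodes of $\gamma$, and fixed vectors on the others. After Wick ordering we obtain
\be\label{chaos}
X=\sum_{i_1,\dots,i_d}A_{i_1\dots i_d}\,\wick{\xi_{i_1}\cdots\xi_{i_d}},
\ee
where $A_{i_1\dots i_d}$ is the value of $P_\gamma$ with $f_{i_1},\dots,f_{i_d}$, or their conjugates, on those $d$ nodes.

\begin{lemma}\label{approx}
Let $\bar c\in\ell^2$ and $t<\infty$. Uniformly over covariances with $c_k\le\bar c_k$, the norm $\|F_C\|_{L^t(\mu_C)}$ is bounded, and
\be
\big\|F_C(\psi)-F_{C_{\le k}}(\psi_{\le k})\big\|_{L^t(\mu_C)}\to0\qquad\text{as }k\to\infty .
\ee
\end{lemma}

\begin{proof}
Place $\psi_{\le k}$ or $\psi_{>k}$ on each node of $\gamma$. The resulting Wick polynomial has $\E|X|^2\le|\gamma|!\sum|A|^2$. The sum $\sum|A|^2$ is the value of the graph obtained by doubling every link and placing the kernel of $C_{\le k}$ or $C_{>k}$ on each node. By Lemma \ref{network}(a), it is at most the product of the Hilbert--Schmidt norms of these kernels.

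This product is bounded, and it tends to zero uniformly if one factor is $\|C_{>k}\|_2$. The same argument covers $M_C$. Finally, all $L^t$ norms of Gaussian polynomials of bounded degree are equivalent, and H\"older's inequality handles the power $M_C^{2l}$.
\end{proof}

Stability requires the growth of these norms in $t$, and the usual hypercontractive bound is too weak for it. We use Lata\l a's estimate \cite{Latala}, in the form given for polynomials in \cite[Theorem 1.3]{AW}. For $X$ as in \eqref{chaos} and $t\ge2$, it states that
\be\label{latala}
\|X\|_{L^t}\le K_d\sum_{\mathcal J}t^{|\mathcal J|/2}\|A\|_{\mathcal J},\qquad
\|A\|_{\mathcal J}=\sup\Big|\sum_{i_1,\dots,i_d}A_{i_1\dots i_d}\prod_{B\in\mathcal J}x^B_{i_B}\Big| .
\ee
Here $\mathcal J$ runs over partitions of $\{1,\dots,d\}$, and the supremum is over arrays $x^B$ of unit $\ell^2$ norm.

From now on we fix a sequence $\bar c_k\sim(\bar\omega/k)^{1/q}$ with $\bar\omega>0$. We call $C$ \emph{admissible} if $c_k\le\bar c_k$ for all $k$. For such $C$,
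\be\label{sizes}
\Tr\,C_{\le t}\le Kt^{2/p},\qquad \|C_{>t}\|\le Kt^{2/p-1},\qquad \|C_{>t}\|_2\le Kt^{2/p-1/2}.
\ee

\begin{lemma}\label{moments}
Let $C$ be admissible and $t\ge2$. In \eqref{chaos}, let the Gaussian field have covariance $C_{>t}$, let $d\ge1$, and let the fixed vectors be unit vectors in $\mcH$. Then
\be \|X\|_{L^t}\le\theta_\gamma(t)\,t^{d/p}, \ee
where $\theta_\gamma$ is bounded and independent of $C$ and of the fixed vectors. If $\gamma$ is simplicial, then $\theta_\gamma(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Fix $\mathcal J$ and the arrays $x^B$. For a block $B$, let $v_{i_B}$ be the function obtained by gluing the vectors $f_i$ on its nodes along the links internal to $B$. Set $T_B=\sum_{i_B}x^B_{i_B}v_{i_B}$. The blocks and the remaining nodes form a graph without loops. So the sum in \eqref{latala} is at most $\prod_B\|T_B\|$.

Next, $\|T_B\|^2$ is at most the operator norm of $\sum_{i_B}\ket{v_{i_B}}\!\bra{v_{i_B}}$. For $|B|=1$ this norm is $\|C_{>t}\|$. In general the kernel of this operator is an open graph without loops, with the kernel of $C_{>t}$ or its conjugate on each node of $B$. By Lemma \ref{network}(a), its Hilbert--Schmidt norm is at most $\|C_{>t}\|_2^{|B|}$. Thus \eqref{sizes} gives
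\be
t^{1/2}\|T_B\|\le Kt^{|B|/p}\times
\begin{cases}1,&|B|=1,\\ t^{1/2-|B|/4},&|B|\ge2.\end{cases}
\ee
Multiplying over the blocks proves the first claim.

Now let $\gamma$ be simplicial. A block with $|B|\ge3$ already gains a factor $t^{-1/4}$. A block with $|B|=2$ has at most one internal link, so $\|T_B\|\le\|C_{>t}\|$ by Lemma \ref{network}(c). This gains $t^{-1/2}$. If all blocks are single nodes, Lemma \ref{network}(b) gains $\epsilon_{\lfloor t\rfloor}$.
\end{proof}

\subsection{Statistical fluctuations in number}

For a set $S$ of modes, write $M_S=\sum_{k\in S}(|\psi_k|^2-c_k)$. When the total $M_C$ is constrained, the low modes can become large only if $M_S$ is very negative on the others. We compute the cost of this. For $u>0$,
\be
\E\,e^{-uM_S}=\exp\sum_{k\in S}\chi(uc_k),\qquad \chi(x)=x-\ln(1+x).
\ee
The function $\chi$ is nonnegative and increasing, and an integration by parts gives
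\be\label{mellin}
\int_0^\infty\chi(x)\,x^{-w-1}dx=\frac{-\pi}{w\sin\pi w},\qquad1<\mathrm{Re}\,w<2 .
\ee
Let $\bar b$ and $\bar\Pi_c$ be the constants \eqref{constants} with $\bar\omega$ in place of $\omega$. Comparing the sum with an integral, we find $\sum_k\chi(u\bar c_k)\sim\bar b\,u^q$ as $u\to\infty$. Markov's inequality and \eqref{legendre} then give
\be\label{borrow}
\mu_C(M_S<-m)\le\exp\big[-(\bar\Pi_c-o(1))\,m^{p/2}\big]\qquad(m\to\infty),
\ee
uniformly in $S$ and in admissible $C$. The largest gain from placing this amount in the low modes is $\Pi m^{p/2}$. The next lemma shows that this competition decides stability.

\begin{lemma}\label{stable}
If $\Pi<\bar\Pi_c$, there is $\delta>0$ such that, for every $\kappa>0$ and every $k_1$,
\be
\sup_{C\ \mathrm{admissible}}\int\exp\big[(1+\delta)(F_C+\|\psi_{\le k_1}\|^2)\big]\,d\mu_C<\infty .
\ee
\end{lemma}

\begin{proof}
Choose $\delta<1/2$ with $(1+\delta)(1+3\delta)\Pi<(1-\delta)\bar\Pi_c$. Let $\eta>0$ be small, and take $k_0\ge k_1$ as in Lemma \ref{compact}. For large $t$ define
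\be
\bar\Pi_c\,m_t^{p/2}=(1+3\delta)t,\qquad
R=\|\psi_{\le t}\|^2+\Tr\,C_{\le t}+t^{2/p},\qquad
Y=\wick{P}_C(\psi)-\wick{P}_{C_{\le t}}(\psi_{\le t}).
\ee

Condition on $\psi_{\le t}$. Each term of $Y$ has $\psi_{>t}$ on $d\ge1$ nodes of a graph $\gamma$. After Wick ordering in the low modes, the other nodes carry a combination of products of unit vectors, whose coefficients have total modulus at most $KR^{(|\gamma|-d)/2}$. By Lemma \ref{moments}, the conditional $L^t$ norm of $Y$ is at most $K\sum_\gamma\theta_\gamma(t)R^{|\gamma|/2}$.

Every graph is simplicial or has $|\gamma|<p$, and $R\ge t^{2/p}$. For large $t$ this norm is therefore at most $e^{-2}\eta R^{p/2}$. By Markov's inequality, $|Y|>\eta R^{p/2}$ has probability at most $e^{-2t}$.

Combining this with \eqref{borrow}, we see that outside an event of probability $3e^{-(1+2\delta)t}$,
\be
|Y|\le\eta R^{p/2},\qquad M_{>k_0}\ge-m_t,\qquad M_{>t}\ge-m_t .
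\ee
The last two inequalities imply
\be
\|\psi_{\le k_0}\|^2\le m_t+|M_C|+2k_0,\qquad R\le Kt^{2/p}+|M_C|,
\ee
with $K$ independent of $\eta$ and $k_0$. Apply Lemma \ref{compact} to $\psi_{\le t}$. With a constant $K'$ independent of $t$ and $C$, we obtain
\be
F_C+\|\psi_{\le k_1}\|^2\le(1+\delta)\Pi\,m_t^{p/2}+K\eta t+m_t+K'\big(1+|M_C|^{p/2}\big)-\kappa M_C^{2l}.
\ee
The first term is at most $(1-\delta)t$, and $m_t=o(t)$. The sum of the last two terms is bounded above, since $2l>p/2$. Taking $K\eta<\delta/2$, the right side is below $t$ for all large $t$.

So the left side exceeds $t$ with probability at most $3e^{-(1+2\delta)t}$, uniformly in $C$. Integration over $t$ completes the proof.
\end{proof}

\section{Quantum tetrahedra at high temperature}\label{quantum}

\subsection{Coherent states and entropy}

Let $\mcD$ denote relative entropy. The maximum entropy principle for \eqref{state} reads
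\be\label{var}
\ln\frac Z\Zf=\max_{\rho'}\Big\{\Tr\big[\rho'(\hat P-\kappa\hat M^{2l})\big]-\mcD(\rho'\|\rho_0)\Big\}.
\ee
The maximum is over states in which $\hat N^{2l}$ has finite mean, and it is attained at $\rho$. Relative entropy does not increase under measurements or state preparations \cite{Lindblad}. Applying this to \eqref{free} gives
\be\label{dpi}
\mcD(w_{\rho'}\|\mu_{C_\beta})\le\mcD(\rho'\|\rho_0),\qquad
\mcD\Big(\int\ket\psi\!\bra\psi d\nu\,\Big\|\,\rho_0\Big)\le\mcD(\nu\|\mu_{C_\beta-\beta})
\ee
for any state $\rho'$ and probability measure $\nu$.

We also need to compare $\hat M^{2l}$ with its classical counterpart. On the $N$-particle sector, $\Op(f(\|\psi\|^2))$ equals $\E f(\beta\Gamma)$, where $\Gamma$ is a sum of $N+n$ independent unit exponentials. On that sector $\beta(N+n)=\hat M+\Tr\,C_\beta$, and $\|\Gamma-\E\Gamma\|_{L^{2l}}\le K\sqrt{N+n}$. The inequalities of Jensen and Minkowski give
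\be\label{number}
\hat M^{2l}\le\Op(M_{C_\beta}^{2l})\le\Big(|\hat M|+K\sqrt{\beta|\hat M|+\beta\,\Tr\,C_\beta}\Big)^{2l}.
\ee
The moments of $\Gamma$ also give
\be\label{numberp}
\Op(\|\psi\|^p)\le(\hat M+\Tr\,C_\beta+p\beta)^{p/2}.
\ee

\subsection{Partition function and effective action}

We now prove Theorem \ref{main}(i). Take $\bar c_k=h_k^{-1}+\varepsilon k^{-1/q}$. By \eqref{weyl}, this has $\bar\omega=\varepsilon^q$ if $s>s_p$, and $\bar\omega=(\omega^{1/q}+\varepsilon)^q$ if $s=s_p$. In either case $\Pi<\bar\Pi_c$ for small $\varepsilon$. Condition \eqref{limit} says that $\beta=o(n^{-1/q})$, so $C_\beta$ is eventually admissible. It also gives $\beta\,\Tr\,C_\beta\le K\beta n^{2/p}\to0$, because $2/p<1/q$.

Write $F_\beta=F_{C_\beta}$ and $z_\beta=\int e^{F_\beta}d\mu_{C_\beta}$. Each entry of $C_\beta$ tends to that of $h^{-1}$. By Lemma \ref{approx}, the joint law of $F_\beta$ and any finite set of modes converges to the corresponding law for $F$ under $\mu_0$. Lemma \ref{stable} makes $e^{F_\beta}$ uniformly integrable. Hence $z_\beta\to z<\infty$, and the finite-dimensional marginals of $\nu_\beta$ converge weakly to those of $\mu$.

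\emph{Upper bound.} By \eqref{number}, there are $\kappa_\beta\le\kappa$ with $\kappa_\beta\to\kappa$ such that
\be\label{opbound}
\hat P-\kappa\hat M^{2l}\le\Op(F'_\beta)+o(1).
\ee
Here a prime means that $\kappa$ is replaced by $\kappa_\beta$. The preceding argument, with Lemma \ref{stable} applied at $\kappa/2$, gives $z'_\beta\to z$. Since $F'_\beta\ge F_\beta$, it follows that $\|\nu'_\beta-\nu_\beta\|_{\mathrm{TV}}\to0$. Evaluating \eqref{var} at $\rho$ and using \eqref{dpi}, we obtain
\be\label{upper}
\ln\frac Z\Zf\le\int F'_\beta\,dw_\rho-\mcD(w_\rho\|\mu_{C_\beta})+o(1)
=\ln z'_\beta-\mcD(w_\rho\|\nu'_\beta)+o(1).
\ee

\emph{Lower bound.} Use the trial state
\be
\rho'=\int\ket{e^{-\beta h/2}\psi}\!\bra{e^{-\beta h/2}\psi}\,d\nu_\beta(\psi).
\ee
The map $e^{-\beta h/2}$ sends $\mu_{C_\beta}$ to $\mu_{C_\beta-\beta}$. So \eqref{dpi} gives $\mcD(\rho'\|\rho_0)\le\int F_\beta\,d\nu_\beta-\ln z_\beta$.

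The measure $w_{\rho'}$ is the law of $\psi'=e^{-\beta h/2}\psi+\sqrt\beta\,\zeta$, where $\psi$ has law $\nu_\beta$ and $\zeta$ is an independent standard complex Gaussian vector. The first inequality in \eqref{number} now yields
\be\label{lower}
\ln\frac Z\Zf\ge\ln z_\beta+\frac1{z_\beta}\,\E\Big[e^{F_\beta(\psi)}\big(F_\beta(\psi')-F_\beta(\psi)\big)\Big],
\ee
where in this expectation $\psi$ has law $\mu_{C_\beta}$. Then $\psi'$ has law $\mu_{C_\beta}$ too, because $e^{-\beta h}C_\beta+\beta=C_\beta$.

For each fixed $k$, we have $\psi'_k-\psi_k\to0$ in every $L^t$. Lemma \ref{approx}, applied to both fields, shows that $F_\beta(\psi')-F_\beta(\psi)\to0$ in every $L^t$. By H\"older's inequality and Lemma \ref{stable}, the last term of \eqref{lower} tends to zero.

Together, \eqref{upper} and \eqref{lower} give $Z/\Zf\to z$ and $\mcD(w_\rho\|\nu'_\beta)\to0$. Pinsker's inequality then gives $\|w_\rho-\nu_\beta\|_{\mathrm{TV}}\to0$.

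\subsection{Correlation functions}

Polynomials are unbounded, so their convergence needs a moment estimate. Fix $k_1$ and let $\hat X=\beta\sum_{k\le k_1}\hat\varphi_k^*\hat\varphi_k$. We show that
\be\label{expmoment}
\Tr(\rho\,e^{\hat X})\le K .
\ee

Put $H(\tau)=e^{\tau\hat X}He^{-\tau\hat X}$, and first compress all operators to the finite-dimensional space $\hat N\le N_*$. The operator $U(\tau)=e^{\tau\hat X}e^{-\tau H}$ solves $U'=(\hat X-H(\tau))U$. So $U(1)$ is the limit of ordered products of $r$ factors, each equal to $e^{(\hat X-\mathrm{Re}\,H(\tau_i))/r}$ times a unitary. H\"older's inequality for traces gives
\be\label{holder}
\Tr(e^{\hat X}e^{-H})\le\sup_{0\le\tau\le1}\Tr\,e^{\hat X-\mathrm{Re}\,H(\tau)} .
\ee
Removing the compression increases the right side, by the min--max principle. On the left we use strong convergence of the semigroups and Fatou's lemma. Thus \eqref{holder} holds on the whole Fock space.

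Decompose $\hat P=\sum_{|a|\le p}\hat P_a$, where $\hat P_a$ changes the occupation of the first $k_1$ modes by $a$. Then
\be
\mathrm{Re}\,H(\tau)=H-\sum_a\big(\cosh(\tau\beta a)-1\big)\hat P_a .
\ee
The operator $\hat P_a$ is $\Op$ of a Fourier coefficient of $\theta\mapsto\wick{P}_{C_\beta}(\psi^\theta)$, where $\psi^\theta=e^{i\theta}\psi_{\le k_1}+\psi_{>k_1}$. The last sum is therefore at most $K\beta^2\Op(W)$, with $W=\int|\wick{P}_{C_\beta}(\psi^\theta)|\,d\theta/2\pi$. Also $\hat X\le\Op(\|\psi_{\le k_1}\|^2)$.

The argument that gave \eqref{upper} now bounds the right side of \eqref{holder} by
\be
K\Zf\int\exp\Big[\wick{P}_{C_\beta}-\frac\kappa4M_{C_\beta}^{2l}+\|\psi_{\le k_1}\|^2\Big]\,
\exp\Big[K\beta^2W-\frac\kappa4M_{C_\beta}^{2l}\Big]\,d\mu_{C_\beta}.
\ee
The first exponential is bounded in $L^{1+\delta}$, by Lemma \ref{stable}. For the second, note that $\mu_{C_\beta}$ and $M_{C_\beta}$ are invariant under $\psi\mapsto\psi^\theta$. Fix $\varepsilon'>0$. For small $\beta$, Jensen's inequality in $\theta$ bounds the integral of its $(1+1/\delta)$-th power by
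\be
\sum_\pm\int\exp\Big[\pm\varepsilon'\,\wick{P}_{C_\beta}-\frac\kappa4M_{C_\beta}^{2l}\Big]d\mu_{C_\beta}.
\ee
For small $\varepsilon'$ this is bounded, by Lemma \ref{stable} applied to $\pm\varepsilon'P$. Since $Z/\Zf\to z>0$, we obtain \eqref{expmoment}.

All moments of $\psi_{\le k_1}$ under $w_\rho$ are thus bounded. Its law converges weakly to the marginal of $\mu$, so $\Tr[\rho\,\Op(\mathcal O)]\to\int\mathcal O\,d\mu$. A change of ordering adds lower-degree polynomials multiplied by positive powers of $\beta$, which vanish in the limit. This completes the proof of Theorem \ref{main}(i).

\subsection{The unstable phase}

We turn to Theorem \ref{main}(ii). Let $s\le s_p$ and $\Pi>0$. Write $c_k^-=\beta/(e^{\beta h_k}-1)$ for the entries of $C_\beta-\beta$, so that $\beta N_0=\sum_{k\le n}c_k^-$. Since $\beta n=o(n^{2/p})$ and $1-2s/9\ge2/p$, we have
\be\label{mass}
\beta N_0\sim\Tr\,C_\beta\sim\sum_{k\le n}h_k^{-1}\asymp n^{1-2s/9}.
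\ee
Lemma \ref{compact}, inequality \eqref{numberp} and $2l>p/2$ give the operator bound $\hat P-\kappa\hat M^{2l}\le(\Pi+o(1))(\beta N_0)^{p/2}$. Hence
\be\label{crude}
\ln(Z/\Zf)\le(\Pi+o(1))\,(\beta N_0)^{p/2}.
\ee

For a lower bound, we move tetrahedra from the thermal cloud into a condensate. Given $\eta>0$, choose a unit vector $\phi$ with finitely many modes and $P_p(\phi)\ge\Pi-\eta$. For $u>0$ put
\be
\tilde c_k=\frac{c_k^-}{1+uc_k^-},\qquad E=\mathrm{diag}(c_k^--\tilde c_k),\qquad m=\Tr\,E,\qquad \Psi(u)=\sum_{k\le n}\chi(uc_k^-).
\ee
Then $m=\Psi'(u)$. Let $\nu$ be Gaussian with mean $\sqrt m\,\phi$ and covariance $\mathrm{diag}(\tilde c_k)$, and let $\rho'=\int\ket\psi\!\bra\psi d\nu$. By \eqref{dpi} and the formula for the relative entropy of Gaussians,
\be
\mcD(\rho'\|\rho_0)\le um-\Psi(u)+K_\phi\,m .
\ee

The measure $w_{\rho'}$ is Gaussian with the same mean and with covariance $C_\beta-E$. Therefore $\Tr(\rho'\hat P)=\wick{P}_E(\sqrt m\,\phi)$, to which Lemma \ref{compact} applies. Under $w_{\rho'}$, the quadratic polynomial $M_{C_\beta}$ has mean zero and variance at most
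\be
V=2\sum_{k\le n}(h_k+u)^{-2}+2\beta^2n+2m(\beta+1/u).
\ee
Inserting $\rho'$ in \eqref{var} gives
\be\label{trial}
\ln\frac Z\Zf\ge(\Pi-K\eta)\,m^{p/2}-\big(um-\Psi(u)\big)-K_\eta(1+m)-KV^l .
\ee

If $s<s_p$, take $u=n$. Then $|m-\beta N_0|\le1$ and $um-\Psi(u)\le n\ln(1+n)$. The latter is $o(m^{p/2})$ by \eqref{mass}. Also $V\le K(1+\beta m)$, so $V^l=o(m^{p/2})$ because $l\le p/2$. Since $\eta$ is arbitrary, \eqref{trial} matches \eqref{crude}.

If $s=s_p$, then $\beta h_n\to0$, so $c_k^-h_k\to1$ uniformly for $k\le n$. Take $u=\varepsilon h_n$, for which $V\to0$. Extending the sums for $\Psi(u)$ and $um$ to all $k$, with $c_k^-=h_k^{-1}$ for $k>n$, changes them by at most $u^2\sum_{k>n}h_k^{-2}\le K\varepsilon^{2-q}u^q$. Thus, as $n\to\infty$ and then $\varepsilon\to0$,
\be
\frac{\Psi(u)}{u^q}\to b,\qquad\frac m{u^{q-1}}\to qb,\qquad\frac{um-\Psi(u)}{m^{p/2}}\to\Pi_c .
\ee
If $\Pi>\Pi_c$, fix $\eta$ and $\varepsilon$ small. The right side of \eqref{trial} is then at least a positive multiple of $m^{p/2}\asymp n$. The upper bound of order $n$ follows from \eqref{mass} and \eqref{crude}.

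Finally let $s>9/4$, and keep $u$ fixed in the limit \eqref{limit}. The right side of \eqref{trial} converges to the same expression with $\beta=0$, $c_k^-=h_k^{-1}$ and sums over all modes. Call this $L(u)$. Then
\be\label{both}
\liminf\ln(Z/\Zf)\ge L(u),\qquad\ln z\ge L(u).
\ee
For the second inequality, use $\ln z\ge\int F\,d\nu-\mcD(\nu\|\mu_0)$. The density of $\nu$ is proportional to $e^{-u\wick{\|\psi\|^2}}$ times the exponential of a linear function of finitely many modes. It belongs to $L^2(\mu_0)$, so Lemma \ref{approx} lets us evaluate $\int F\,d\nu$ by finite truncations, as above.

As $u\to\infty$, we have $m\asymp u^{9/2s-1}$ and $V\to0$. The entropy $um-\Psi(u)$ is $o(m^{p/2})$ if $s<s_p$, and asymptotic to $\Pi_cm^{p/2}$ if $s=s_p$. So $L(u)\to\infty$ in both cases of (ii), and $z=\infty$. Theorem \ref{main} is proved.

\subsection{The 4-simplex}

By Lemma \ref{network}(a), $|P_{0,5}(\psi)|\le\|\psi\|^5$. Equality holds for constant functions, which describe tetrahedra with all spins zero. Hence $\Pi=2|\lambda|$. For $p=5$ the constants \eqref{constants} are
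\be
q=\frac53,\qquad s_5=\frac{27}{10},\qquad qb=\frac{64\pi^2}{567\sqrt3},\qquad\Pi_c=2\lambda_c .
\ee
Theorem \ref{simplex} thus follows from Theorem \ref{main}, except when $s=27/10$ and $|\lambda|=\lambda_c$.

At that point take $\phi$ to be the constant $\mathrm{sign}\,\lambda$. Since $\wick{P}=P$, inequality \eqref{trial} holds with $\eta=0$. By \eqref{legendre},
\be\label{endpoint}
L(u)\ge\Psi(u)-b\,u^{5/3}-K(1+u^{2/3}),\qquad\Psi(u)=\sum_k\chi(u/h_k).
\ee
We need the second term in the expansion of $\Psi$. Mellin inversion of \eqref{mellin} gives
\be
\Psi(u)=\frac1{2\pi i}\int_{\mathrm{Re}\,w=9/5}\frac{-\pi}{w\sin\pi w}\;u^w\,\Tr\,h^{-w}\,dw .
\ee
The zeta function of $1-\Delta$ on a closed manifold is meromorphic, with at most polynomial growth in vertical strips away from its poles \cite{DG}. By \eqref{heat}, the only poles of $\Tr\,h^{-w}$ with $\mathrm{Re}\,w>1$ are at $w=9/2s=5/3$ and $w=7/2s=35/27$. Both are simple with positive residue, because both coefficients in \eqref{heat} are positive. Moving the contour to $\mathrm{Re}\,w=6/5$ gives
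\be
\Psi(u)=b\,u^{5/3}+b'u^{35/27}+O(u^{6/5}),\qquad b'>0 .
\ee
So the right side of \eqref{endpoint} tends to infinity. By \eqref{both}, $Z/\Zf\to\infty$ and $z=\infty$ at the critical coupling. This proves Theorem \ref{simplex}.

\section{Conclusion}

We have shown that Gibbs states of quantum tetrahedra give rise to group field theories in a controlled limit, once a kinetic term and a constraint on number fluctuations are included. The result covers number-changing and non-melonic gluings, and holds at every coupling when $s>s_p$. The corrections left undetermined in \cite{CKO} are accounted for by the free partition function, the thermal covariance and Wick ordering, up to an error that vanishes in the limit. The effective action is \eqref{eff}.

For simplicial gluings the correspondence fails when a condensate gains more from the interaction than it costs to remove its tetrahedra from the other modes. This gives the complete stability diagram of the 4-simplex model. The ordinary Laplacian, $s=1$, lies in the unstable phase. Whether a different stabilising constraint yields a simplicial field theory there remains open.

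\end{document}
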